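\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath, amsthm, amsfonts, amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{TheoremA}{Main Theorem}
\numberwithin{equation}{section}

\newcommand\C{\mathbb C}
\newcommand\D{\mathbb D}
\newcommand\A{\mathcal A}
\newcommand\CT{\mathcal C}
\newcommand\area{{\mathfrak m}}
\DeclareMathOperator{\Rat}{Rat}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\RE}{Re}

\begin{document}

\title[Failure of Spectral Mapping]{Where and How the Spectral Mapping Theorem for Subnormal Operators Fails}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a compact set $K\subset\C$ and a positive measure $\mu$ on $K,$ let $R^\infty(K,\mu)$ be the weak-star closure in $L^\infty(\mu)$ of the rational functions with poles off $K.$ Answering a question of J. Dudziak, L. Yang constructed a subnormal operator $S$ for which the spectral mapping theorem for $R^\infty(\sigma(S),\mu)$ fails. We characterize the compact sets that are spectra of such operators, and show that each of them carries a pure, rationally cyclic example. They include every spectrum of a pure subnormal operator that is not the closure of its interior. We also find the optimal lower bound for $\sigma(f(S)),$ and all pairs of sets that occur as $\sigma(f(S))$ and $f(\sigma(S)).$
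\end{abstract}
\maketitle

\section{\textbf{Introduction}}

Throughout, $M_0(B)$ and $M_0^+(B)$ stand for the finite complex and the finite positive Borel measures with compact support in $B\subset\C,$ and $\area$ is area measure. We write $\spt\nu$ for the support of $\nu,$ $\nu_A$ for its restriction to $A,$ and $\D(a,r)$ for an open disk, with $\D=\D(0,1).$

Let $K$ be compact and $\mu\in M_0^+(K).$ The rational functions with poles off $K$ form the algebra $\Rat(K).$ Its closures in $C(K),$ in $L^t(\mu)$ for $1\le t<\infty,$ and in the weak-star topology of $L^\infty(\mu)$ are $R(K),$ $R^t(K,\mu),$ and $R^\infty(K,\mu).$ The last algebra is \emph{pure} if it has no non-trivial $L^\infty$ summand. A measure $\nu\in M_0(K)$ \emph{represents} $a\in K$ if $\int r\,d\nu=r(a)$ for all $r\in\Rat(K).$ The \emph{envelope} $E=E(K,\mu)$ consists of the points $a$ represented by some $\nu\ll\mu$ with $\nu(\{a\})=0,$ and we then put $f(a)=\int f\,d\nu$ for $f\in R^\infty(K,\mu).$ If $R^\infty(K,\mu)$ is pure, Chaumat's theorem (\cite{cha74}, \cite[p.~288]{conway}) says that the passage to this point function is an isometric isomorphism and a weak-star homeomorphism onto
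\[
\A_E:=R^\infty(\overline E,\area_E).
\]
We identify the two algebras.

Let $S$ be a subnormal operator on a separable Hilbert space $\mathcal H,$ with minimal normal extension $N,$ and let $\mu$ be a scalar-valued spectral measure for $N.$ Each $f\in R^\infty(\sigma(S),\mu)$ gives an operator $f(S)=f(N)|_{\mathcal H}.$ One calls $S$ \emph{pure} if it has no normal summand, and \emph{$R^\infty$ pure} if $R^\infty(\sigma(S),\mu)$ is pure; the first property implies the second. We say that $S$ is of \emph{type} $(K,E)$ if it is $R^\infty$ pure, $\sigma(S)=K,$ and $E(K,\mu)=E,$ and we call such a pair $(K,E)$ a type. All operators of type $(K,E)$ have a functional calculus on the same algebra $\A_E.$ The models for rationally cyclic subnormal operators are the operators $S_\mu$ of multiplication by $z$ on $R^2(K,\mu).$

The following result is \cite[Theorem 1.1 and Corollary 1.2]{y23}.

\begin{theorem}[Yang 2023]\label{Inv}
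If $S$ is of type $(K,E)$ and $f\in\A_E,$ then the spectrum of $f$ in $\A_E$ is the essential range of $f$ with respect to $\area_E.$ This set equals $\overline{f(E)}$ and is denoted $f(\sigma(S)).$ In particular, $\sigma(f(S))\subset f(\sigma(S)).$
\end{theorem}

We say that \emph{the spectral mapping theorem holds for $S$} if this inclusion is an equality for every $f\in\A_E.$ Dudziak \cite{dud84}, extending work of Conway and Olin \cite{co77}, proved equality in situations where the functions involved are analytic on an open set, and asked whether it always holds. Yang \cite{ynote} constructed a counterexample $S_\mu$ on one particular compact set, which is built together with the function $f.$ In the later paper \cite{y24} he described $\sigma(f(S))$ by the values of $f$ on a subset of $E$ that depends on $S,$ and proved that the spectral mapping theorem holds for irreducible $S.$ These results do not say which spectra admit a counterexample, or how large the discrepancy can be. We answer both questions.

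Let $Q(K)$ be the set of points of $K$ that are not peak points for $R(K).$ Call a nonempty compact set $K$ \emph{admissible} if $K=\overline{Q(K)}.$ These are exactly the spectra of $R^\infty$ pure subnormal operators (Lemma \ref{Lower}); they are also the spectra of pure ones, which were characterized by Clancey and Putnam \cite{cp72}.

\begin{TheoremA}
Let $K$ be admissible and $Q=Q(K).$ The following are equivalent.

(a) The spectral mapping theorem fails for some $R^\infty$ pure subnormal operator with spectrum $K.$

(b) There exist $\mu\ll\area$ with $\spt\mu=K$ and $f\in R^\infty(K,\mu)$ such that $S_\mu$ is pure, $E(K,\mu)=Q,$ $f$ is invertible in $R^t(K,\mu)\cap L^\infty(\mu)$ for every $1\le t<\infty,$ and $f$ is not invertible in $R^\infty(K,\mu).$

(c) Some $g\in\A_Q$ has a zero in $Q$ and is bounded away from zero on $\Int K.$
\end{TheoremA}

Condition (c) involves no operator and no choice of measure. By \cite{y24}, ``pure'' cannot be replaced by ``irreducible'' in (b).

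\begin{corollary}\label{NotRegular}
If $K$ is admissible and $K\ne\overline{\Int K},$ in particular if $K$ is admissible and has no interior, then (b) holds.
\end{corollary}

\begin{proof}
As $Q$ is dense in $K,$ it contains a point $a\notin\overline{\Int K}.$ Take $g=z-a$ in (c).
\end{proof}

We also obtain the weakest restriction on the location of $\partial\sigma(S)$ that guarantees the spectral mapping theorem.

\begin{corollary}\label{Boundary}
(1) Let $X$ be a compact set without interior. The spectral mapping theorem holds for all $R^\infty$ pure subnormal operators $S$ with $\partial\sigma(S)\subset X$ if and only if $R(X)=C(X).$

(2) There is an admissible $K$ with $R(\partial K)\neq C(\partial K)$ such that the spectral mapping theorem holds for all $R^\infty$ pure subnormal operators with spectrum $K.$
\end{corollary}

The next theorem is the lower counterpart of Theorem \ref{Inv}. Let $\Sigma$ be the Shilov boundary of $\A_E$ and $\hat f$ the Gelfand transform of $f.$

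\begin{theorem}\label{Range}
Let $(K,E)$ be a type, $f\in\A_E,$ and $L_f=\hat f(\Sigma)\cup\overline{f(\Int K)}.$ Then $L_f\subset\sigma(f(S))$ for every $S$ of type $(K,E).$ For every open set $G\supset L_f$ there is a pure $S_\mu$ of type $(K,E)$ with
\[
\sigma(f(S_\mu))=\overline{G\cap f(E)}.
\]
Thus $L_f$ is the intersection of the sets $\sigma(f(S))$ over all $S$ of type $(K,E).$
\end{theorem}

Finally, every discrepancy that is possible at all occurs on every admissible set without interior.

\begin{theorem}\label{Pairs}
Let $K$ be admissible with $\Int K=\emptyset,$ and let $L\subset L'$ be nonempty compact sets. There exist an $R^\infty$ pure subnormal operator $S$ and a function $f$ with
\[
\sigma(S)=K,\qquad\sigma(f(S))=L,\qquad f(\sigma(S))=L'
\]
if and only if $\partial L'\subset L.$ In that case $S$ can be taken cyclic and normal. Moreover, for each open $G\supset L$ there is then a pure $S_\mu$ with $\sigma(S_\mu)=K,$ $\sigma(f(S_\mu))=\overline{G\cap L'},$ and $f(\sigma(S_\mu))=L'.$
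\end{theorem}

For example, $f(S)$ can be unitary while $f(\sigma(S))=\overline\D.$ For pure operators Theorem \ref{Pairs} determines the possible pairs up to an arbitrarily small enlargement of $L;$ we do not determine them exactly. Nor do we have a description of (c) in terms of analytic capacity.

\section{\textbf{Preliminaries}}

For $\nu\in M_0(\C)$ let
\[
\CT\nu(w)=\int\frac{d\nu(z)}{z-w},\qquad \CT_*\nu(w)=\sup_{\epsilon>0}\left|\int_{|z-w|>\epsilon}\frac{d\nu(z)}{z-w}\right|.
\]
The first integral converges absolutely for $\area$-a.a. $w.$ Let $\gamma$ denote analytic capacity and put $A_k(a)=\{2^{-k-1}\le|z-a|\le2^{-k}\}.$ We use the following known results.

\begin{proposition}\label{Known}
Let $K$ be compact and $Q=Q(K).$

(a) Suppose $R^\infty(K,\mu)$ is pure, with envelope $E.$ Then $E$ is the set of points of $K$ at which evaluation extends from $\Rat(K)$ to a weak-star continuous homomorphism. It has area density one at each of its points, and $\Int E=\Int\overline E$ \cite[VI.2.5, VI.2.8, VI.3.9]{conway}.

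(b) A point $a\in K$ lies in $Q$ if and only if it is represented by a measure with no mass at $a,$ and $R(K)=C(K)$ if and only if $Q=\emptyset.$ If $Q\ne\emptyset,$ then $R^\infty(K,\area_Q)$ is pure and has envelope $Q$ (see \cite[Chapter II]{gamelin}, \cite{gg73}, \cite[Chapters V and VI]{conway}).

(c) (Melnikov) A point $a\in K$ lies in $Q$ if and only if $\sum_{k\ge0}2^k\gamma(A_k(a)\setminus K)<\infty$ \cite[VIII.4.5]{gamelin}.

(d) (Tolsa) There is an absolute constant $C$ such that $\gamma(\bigcup_nB_n)\le C\sum_n\gamma(B_n)$ for Borel sets $B_n,$ and $\gamma(\{\CT_*\nu>s\})\le C\|\nu\|/s$ for $\nu\in M_0(\C)$ and $s>0$ (\cite{tol03}, \cite[Chapters 4 and 6]{tol14}).
\end{proposition}

By (c), if $a\in Q(K),$ then $a\in Q(K\cap\overline{\D(a,\delta)})$ for all $\delta>0.$ Also $Q(Y)\subset Q(X)$ whenever $Y\subset X.$

Let $(K,E)$ be a type. By (a) and Chaumat's theorem, $\Rat(K)$ is weak-star dense in $\A_E,$ and $a\in E$ if and only if $a$ is represented by a measure $\nu\ll\area_E.$ The evaluations $\phi_a(h)=h(a),$ $a\in E,$ lie in the predual of $\A_E,$ which is separable, and $\|h\|=\sup_E|h|.$ A set $F\subset E$ is \emph{dominating} if $\|h\|=\sup_F|h|$ for all $h\in\A_E.$ We shall often use a consequence of the Krein--Smulian theorem: a weak-star continuous linear map that is bounded below has weak-star closed range and is a weak-star homeomorphism onto its range.

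\begin{lemma}\label{Lower}
If $S$ is of type $(K,E),$ then $\overline E=K,$ $\Int K\subset E\subset Q(K),$ and $L_f\subset\sigma(f(S))$ for all $f\in\A_E.$ Conversely, if $K$ is admissible, then $(K,Q(K))$ is a type.
\end{lemma}

\begin{proof}
Theorem \ref{Inv} for $f=z$ gives $K=\overline E,$ and the inclusions for $E$ follow from Proposition \ref{Known} (a), (b). The functions in $\A_E$ are analytic on $\Int K.$ If $a\in\Int K,$ multiplication by $z-a$ is bounded below on $\A_E$ by the maximum principle. So $(z-a)\A_E$ is weak-star closed. It contains $r-r(a)$ for $r\in\Rat(K),$ hence it contains $f-f(a).$ Thus $f(S)-f(a)$ is the product of $S-a$ and an operator commuting with it, and $f(a)\in\sigma(f(S)).$

Characters in $\Sigma$ extend to $L^\infty(\mu),$ so $\hat f(\Sigma)$ lies in the essential range of $f$ with respect to $\mu.$ That range lies in $\sigma(f(S)).$ Indeed, suppose $\|f(S)^{-1}\|=c,$ and let $P$ be the spectral projection of $N$ for $\{|f|<1/(2c)\}.$ For $x\in\mathcal H$ we have $\|Px\|=\|Pf(N)^nf(S)^{-n}x\|\le2^{-n}\|x\|,$ so $P=0$ by minimality of $N.$ The same applies to $f-\zeta$ for any $\zeta\in\C.$

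For the converse, take multiplication by $z$ on $L^2(\area_{Q(K)})$ and use Proposition \ref{Known} (a), (b).
\end{proof}

\begin{lemma}\label{Trim}
Let $Y\subset X$ be compact. If $X\setminus Y$ has no interior and $\area(Q(X)\setminus Y)=0,$ then $Q(Y)=Q(X).$
\end{lemma}

\begin{proof}
Let $a\in Q(X)$ be represented on $\Rat(X)$ by $\tau\ll\area_{Q(X)}.$ The measure $(z-a)\tau$ is supported on $Y.$ Its Cauchy transform vanishes on $\C\setminus X,$ hence on $\C\setminus Y$ by continuity. So $(z-a)\tau$ annihilates $\Rat(Y).$ Since $\int d\tau=1,$ it follows that $a\in Y$ and that $\tau$ represents $a$ on $\Rat(Y).$
\end{proof}

\section{\textbf{Proof of Theorem \ref{Range}}}

Fix a type $(K,E).$ We first show that $f\in\A_E$ is a uniform limit of rational functions on compact sets that still have prescribed non-peak points. The use of Tolsa's estimates to control Cauchy transforms off a set of small capacity follows \cite{ars09} and \cite{y23}.

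\begin{lemma}\label{Local}
Let $f\in\A_E$ and $a_1,a_2,\ldots\in E.$ There are $r_n\in\Rat(K)$ and compact sets $X_j\subset K$ such that:

(1) $r_n\to f$ at $\area_E$-a.a. points, at each $a_j,$ and at each point of $\Int K;$

(2) $a_j\in Q(X_j)$ and $\area(X_j\setminus E)=0;$

(3) on each $X_j$ the sequence $r_n$ converges uniformly, and its limit takes values in $\overline{f(E)}.$

These properties persist if $X_j$ is replaced by $X_j\cap\overline{\D(a_j,\delta_j)},$ $\delta_j>0.$
\end{lemma}

\begin{proof}
Let $\omega_j\ll\area_E$ represent $a_j,$ and put $\eta=\area_E+\sum_j2^{-j}|\omega_j|/\|\omega_j\|.$ The function $f$ is in the weak closure, hence the norm closure, of $\Rat(K)$ in $L^1(\eta).$ Choose $r_n$ with $\|r_n-f\|_{L^1(\eta)}\le4^{-n}.$ Then (1) holds; on $\Int K$ use the mean value property.

Fix $j$ and write $a=a_j,$ $\omega=\omega_j.$ For $n\ge1$ let $d_n=r_{n+1}-r_n$ and $g_n=2^n(d_n-d_n(a)).$ Put $\nu_0=\omega$ and $\nu_n=g_n\omega.$ Then $\sum|d_n(a)|<\infty,$ and $\nu=\sum_{n\ge0}|\nu_n|$ is finite and absolutely continuous with respect to $\area.$ The truncated Cauchy transforms of the $\nu_n$ are continuous, so
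\[
W=\{w\ne a:\ |w-a|\,\CT_*\nu_n(w)>\tfrac12\text{ for some }n\ge0\}
\]
is open. Let $X=\overline{\D(a,1)}\setminus W.$

For $w\neq a$ with $\int|z-w|^{-1}d\nu(z)<\infty,$ set
\[
u(w)=\int\frac{z-a}{z-w}\,d\omega(z)=1+(w-a)\CT\omega(w).
\]
If $w\notin K,$ then $u(w)=0,$ so $w\in W.$ Hence $X\subset K.$ If $w\in K$ and $r\in\Rat(K),$ then $(z-a)(r(z)-r(w))/(z-w)$ belongs to $\Rat(K)$ and vanishes at $a,$ so
\begin{equation}\label{Identity}
\int r(z)\frac{z-a}{z-w}\,d\omega(z)=r(w)u(w).
\end{equation}
In particular $g_n(w)u(w)=(w-a)\CT\nu_n(w).$ For $\area$-a.a. $w\in X$ we have $|u(w)|\ge\frac12.$ For such $w,$ \eqref{Identity} shows that $w\in E$ and that $|g_n(w)|\le1$ for all $n.$

Next we show that $a\in Q(X).$ Write $A_k=A_k(a)$ and $A_k^*=A_{k-1}\cup A_k\cup A_{k+1}.$ For $w\in A_k$ and $z\notin A_k^*,$
\[
\frac{|w-a|}{|z-w|}\le2\min\left(1,\frac{2^{-k}}{|z-a|}\right).
\]
Since $\nu(\{a\})=0,$ the $\nu$ integral of the right side is at most $\frac14$ for all large $k.$ For these $k,$
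\[
A_k\setminus X\subset\bigcup_{n\ge0}\left\{\CT_*\big((\nu_n)_{A_k^*}\big)>2^{k-2}\right\},
\]
and Proposition \ref{Known} (d) gives $2^k\gamma(A_k\setminus X)\le4C^2\nu(A_k^*).$ This is summable in $k,$ so $a\in Q(X)$ by Melnikov's criterion.

Let $X_j=\spt\area_X.$ Lemma \ref{Trim} gives $a\in Q(X_j),$ so (2) holds. By continuity $|g_n|\le1$ everywhere on $X_j,$ so $r_n$ converges uniformly there. The limit is continuous and equals $f$ on a dense subset of $X_j,$ which proves (3). The last assertion follows from Melnikov's criterion.
\end{proof}

We now assemble these sets into one operator. The choice of rapidly decreasing weights is a device going back to Bram \cite{bram}.

\begin{proposition}\label{Build}
Let $f\in\A_E$ and let $G\subset\C$ be open. Suppose that $F=\{a\in E:f(a)\in G\}$ is dominating and contains $\Int K.$ Put $L=\overline{f(F)}.$ Then there is $\mu\ll\area_E$ with $\spt\mu=K$ such that $S_\mu$ is pure and of type $(K,E),$ $\sigma(f(S_\mu))=L,$ and
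\begin{equation}\label{Resolvent}
(f-\zeta)^{-1}\in R^t(K,\mu)\cap L^\infty(\mu)\qquad(\zeta\notin L,\ 1\le t<\infty).
\end{equation}
\end{proposition}

\begin{proof}
The set $F$ is dense in $K.$ Otherwise there is $p\in\partial K\setminus\overline F,$ and $(z-\zeta)^{-1},$ with $\zeta\notin K$ close to $p,$ contradicts domination. Choose a sequence $a_j\in F,$ with each term repeated infinitely often, such that $\{\phi_{a_j}\}$ is norm dense in $\{\phi_a:a\in F\}.$ Then $\{a_j\}$ is dominating and dense in $K,$ and $\{f(a_j)\}$ is dense in $L.$

Apply Lemma \ref{Local}, and write $\tilde f=\lim r_n$ wherever the limit exists. After shrinking $X_j,$ we may assume that $X_j\subset\overline{\D(a_j,1/j)}$ and $\tilde f(X_j)\subset G\cap\overline{f(E)}\subset L.$ By Proposition \ref{Known} (b), $a_j$ is represented by some $\tau_j\ll\area_{X_j}.$ As $\tau_j\ll\area_E,$ weak-star continuity gives
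\begin{equation}\label{Rep}
\int h\,d\tau_j=h(a_j)\qquad(h\in\A_E).
\end{equation}

Let $Y_n$ be the union of $X_1\cup\dots\cup X_n$ and those components of its complement that are contained in $K.$ These components lie in $\Int K\subset F.$ By the maximum principle $r_m\to\tilde f$ uniformly on $Y_n,$ so $\tilde f\in R(Y_n),$ and $\tilde f(Y_n)\subset L.$ Hence $(\tilde f-\zeta)^{-1}\in R(Y_n)$ for $\zeta\notin L.$ Every component of $\C\setminus Y_n$ meets $\C\setminus K,$ so $\Rat(K)$ is dense in $R(Y_n)$ by Runge's theorem. Fix a dense sequence $\{\zeta_k\}$ in $\C\setminus L,$ and for $k\le n$ choose $q_{k,n}\in\Rat(K)$ with $|q_{k,n}-(\tilde f-\zeta_k)^{-1}|\le1/n$ on $Y_n.$ Put
\[
M_n=1+\max_{k\le n}\Big(\max_K|q_{k,n}|+\dist(\zeta_k,L)^{-1}\Big).
\]
Choose $c_j>0$ with $c_j\|\tau_j\|M_n^n\le2^{-j}$ for all $n\le j,$ and let $\mu=\sum_jc_j|\tau_j|.$ Then $\spt\mu=K,$ so $\sigma(S_\mu)=K.$ Also $f=\tilde f\in L$ at $\mu$-a.a. points. For $n\ge\max(k,t),$ we separate the terms $j\le n$ from the terms $j>n$ and obtain
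\[
\int|q_{k,n}-(f-\zeta_k)^{-1}|^t\,d\mu\le n^{-t}+2^{-n}.
\]
This proves \eqref{Resolvent} for $\zeta=\zeta_k,$ and the general case follows by taking uniform limits.

The measure $(z-a_j)\tau_j$ has bounded density with respect to $\mu$ and annihilates $R^2(K,\mu).$ If $x$ belongs to a normal summand of $S_\mu,$ then $\bar z^kz^lx\in R^2(K,\mu)$ for all $k,l\ge0.$ Hence $x(z-a_j)\tau_j=0$ for all $j,$ and $x=0.$ So $S_\mu$ is pure.

The restriction map $\A_E\to R^\infty(K,\mu)$ is weak-star continuous and contractive. By \eqref{Rep}, $h\mapsto\int h\,d\tau_j$ is a character of $R^\infty(K,\mu),$ so $|h(a_j)|\le\|h\|_{L^\infty(\mu)}$ for $h\in\A_E.$ As $\{a_j\}$ is dominating, the restriction map is isometric. It is therefore onto and a weak-star homeomorphism, and $E(K,\mu)=E$ by Proposition \ref{Known} (a).

Bounded functions in $R^2(K,\mu)$ multiply this space into itself, so \eqref{Resolvent} gives $\sigma(f(S_\mu))\subset L.$ On the other hand, $x\mapsto\int x\,d\tau_j$ is a nonzero bounded functional on $R^2(K,\mu),$ and by \eqref{Rep} it vanishes on the range of $f(S_\mu)-f(a_j).$ Thus $f(a_j)\in\sigma(f(S_\mu))$ for all $j,$ and $L\subset\sigma(f(S_\mu)).$
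\end{proof}

\begin{proof}[Proof of Theorem \ref{Range}]
The first assertion is in Lemma \ref{Lower}. Let $G\supset L_f$ be open and $F=\{a\in E:f(a)\in G\}.$ Clearly $\Int K\subset F.$ Since $\|h\|=\sup_E|h|$ for all $h,$ the Gelfand closure of $\{\phi_a:a\in E\}$ contains $\Sigma.$ As $\hat f(\Sigma)\subset G,$ so does the Gelfand closure of $\{\phi_a:a\in F\}.$ Hence $F$ is dominating, and Proposition \ref{Build} applies.
\end{proof}

\section{\textbf{Proof of Main Theorem}}

The function $g$ in (c) may be small on a large part of $\Sigma.$ The next lemma corrects this while hardly changing $g$ on $\Int K.$ It combines Baire's theorem with the classical principle that solutions of extremal problems are unimodular on the boundary (see, for example, \cite{fisher}).

\begin{lemma}\label{Inner}
Let $(K,E)$ be a type, $g\in\A_E$ with $\|g\|<1,$ $a\in E,$ and $\delta>0.$ There is $f\in\A_E$ such that
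\begin{equation}\label{Constraints}
\|f\|\le1,\qquad f(a)=g(a),\qquad|f-g|\le\delta\text{ on }\Int K,
\end{equation}
and $F_s(f):=\Int K\cup\{z\in E:|f(z)|>s\}$ is dominating for every $0<s<1.$
\end{lemma}

\begin{proof}
The set $B$ of functions satisfying \eqref{Constraints} contains $g,$ is convex, and is compact and metrizable in the weak-star topology. For $b\in E\setminus\{a\},$ $0<s<1,$ and $\epsilon>0,$ let $O(b,s,\epsilon)$ be the set of $f\in B$ for which there are finitely many $z_i\in F_s(f)$ and $c_i\in\C$ with
\[
\sum|c_i|\le1,\qquad\Big\|\phi_b-\sum c_i\phi_{z_i}\Big\|<\epsilon.
\]
This set is open in $B.$ We claim that it is dense.

Let $V\subset B$ be open and nonempty. Moving a point of $V$ slightly towards $g,$ we find $f_0\in V$ and $\theta>0$ with $\|f_0\|\le1-\theta$ and $|f_0-g|\le\delta-\theta$ on $\Int K.$ The evaluations at points of $E\setminus\{b\}$ separate $\A_E.$ By compactness there is a finite set $T\subset E\setminus\{b\},$ containing $a,$ such that
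\[
B'=\{f\in B:\ f=f_0\text{ on }T\}\subset V.
\]
Let $f$ maximize $\RE f(b)$ over $B'.$ We show that
\begin{equation}\label{Dom}
|h(b)|\le\sup_{F_s(f)}|h|\qquad(h\in\A_E),
\end{equation}
where the supremum over the empty set is $0.$

If \eqref{Dom} fails, some $h_0\in\A_E$ has $h_0(b)=1$ and $\sup_{F_s(f)}|h_0|<1.$ Let $p$ be a polynomial that vanishes on $T$ and has $p(b)=1.$ For large $n,$ the function $h=ph_0^n$ satisfies $|h|\le\theta/3$ on $F_s(f).$ For small $t>0$ consider
\[
f_t=(1-t/3)f+(t/3)f_0+th.
\]
We have $|f_t|\le1-t\theta/3+t\theta/3=1$ on $F_s(f),$ and in the same way $|f_t-g|\le\delta$ on $\Int K.$ On the rest of $E,$ $|f_t|\le s+t(1+\|h\|)\le1.$ Also $f_t=f_0$ on $T.$ So $f_t\in B'.$ But $\RE f_t(b)\ge\RE f(b)-2t/3+t,$ which contradicts maximality.

By \eqref{Dom} and the Hahn--Banach theorem, $\phi_b$ lies in the norm closed absolutely convex hull of $\{\phi_z:z\in F_s(f)\}.$ Hence $f\in V\cap O(b,s,\epsilon),$ and the claim is proved.

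Choose a countable dominating set $D\subset E\setminus\{a\},$ which exists because the predual is separable. By Baire's theorem some $f$ belongs to $O(b,s,\epsilon)$ for all $b\in D$ and all rational $s$ and $\epsilon.$ For this $f,$ \eqref{Dom} holds for all $b\in D$ and $0<s<1,$ so each $F_s(f)$ is dominating.
\end{proof}

\begin{proof}[Proof of Main Theorem]
(c)$\Rightarrow$(b). By Lemma \ref{Lower}, $(K,Q)$ is a type. We may assume that $\|g\|<1,$ $g(a)=0$ for some $a\in Q,$ and $|g|\ge3\epsilon$ on $\Int K,$ where $0<\epsilon<1.$ Take $f$ from Lemma \ref{Inner} with $\delta=\epsilon.$ Then $|f|\ge2\epsilon$ on $\Int K,$ so $\{z\in Q:|f(z)|>\epsilon\}=F_\epsilon(f)$ contains $\Int K$ and is dominating. Apply Proposition \ref{Build} with $G=\{|w|>\epsilon\}.$ Since $0\notin L,$ \eqref{Resolvent} shows that $f$ is invertible in $R^t(K,\mu)\cap L^\infty(\mu).$ Since $f(a)=0$ and $a\in Q=E(K,\mu),$ $f$ is not invertible in $R^\infty(K,\mu).$

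(b)$\Rightarrow$(a). Here $\sigma(S_\mu)=K$ and $f(S_\mu)$ is invertible, while $0\in f(\sigma(S_\mu))$ by Theorem \ref{Inv}.

(a)$\Rightarrow$(c). Suppose that (c) fails. Applying this to $g-g(a)$ for $a\in Q,$ we get $g(Q)\subset\overline{g(\Int K)}$ for all $g\in\A_Q.$ Let $S$ be of type $(K,E).$ Since $\Int K\subset E\subset Q,$ the restriction map $\A_Q\to\A_E$ is isometric. It is weak-star continuous and fixes $\Rat(K),$ so it is onto and preserves the values at points of $E.$ Hence every $f\in\A_E$ satisfies $f(E)\subset\overline{f(\Int K)}\subset\sigma(f(S)),$ by Lemma \ref{Lower}. By Theorem \ref{Inv}, (a) fails.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Boundary}]
(1) If $R(X)\ne C(X),$ then $K=\overline{Q(X)}$ is nonempty, has no interior, and is admissible by Lemma \ref{Trim}. Corollary \ref{NotRegular} gives a counterexample with spectrum $K.$

Conversely, suppose that a counterexample has spectrum $K$ with $\partial K\subset X.$ Take $g$ as in (c), with $g(a)=0$ and $|g|\ge\epsilon$ on $\Int K.$ Lemma \ref{Local} gives a compact $Y\subset K$ with $a\in Q(Y)$ and $|g|<\epsilon$ at $\area$-a.a. points of $Y.$ Then $\area(Y\cap\Int K)=0.$ By Lemma \ref{Trim}, $a\in Q(Y\cap\partial K)\subset Q(X),$ so $R(X)\ne C(X).$

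(2) Let $K_0$ be a classical Swiss cheese: a set without interior, obtained from $\overline\D$ by deleting open disks whose closures are disjoint and lie in $\D$ and whose radii are summable. The measure $dz$ on the oriented boundary circles annihilates $\Rat(K_0)$ and has support $K_0,$ so $K_0$ is admissible by Lemma \ref{Lower}. Cauchy's formula shows that $\area(K_0\setminus Q(K_0))=0.$ Fix $b\in Q(K_0),$ and choose $a_n\in Q(K_0)\setminus\{b\}$ whose evaluations on $\A_{Q(K_0)}$ are norm dense among those at points of $Q(K_0)\setminus\{b\}.$

Let $\{V_n\}$ be a base of open disks for $\C.$ Inductively choose $D_n=\overline{\D(a_n,\rho_n)}$ and points $p_n\notin K_0$ as follows. Take $0<\rho_n\le2^{-n-3}|a_n-b|$ so small that $D_n$ contains none of the earlier $p_j.$ Then, unless $V_n\subset D_1\cup\dots\cup D_n,$ pick $p_n\in V_n\setminus(K_0\cup D_1\cup\dots\cup D_n).$ The set $K=K_0\cup\bigcup_nD_n$ is compact and admissible, and contains no $p_n.$ Therefore
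\[
Y:=K_0\setminus\bigcup_n\D(a_n,2\rho_n)\subset\partial K.
\]
Since $\sum\rho_n/|a_n-b|<\infty,$ Proposition \ref{Known} (c), (d) give $b\in Q(Y).$ So $R(\partial K)\ne C(\partial K).$

Let $g\in\A_{Q(K)}$ satisfy $|g|\ge\epsilon$ on $\Int K.$ Its restriction to $Q(K_0)$ lies in $\A_{Q(K_0)},$ and $|g(a_n)|\ge\epsilon$ for all $n.$ Hence $|g|\ge\epsilon$ on $Q(K_0)\setminus\{b\},$ and so at $\area$-a.a. points of $K.$ By Theorem \ref{Inv}, $g$ has no zero in $Q(K).$ Thus (c) fails.
\end{proof}

\section{\textbf{Proof of Theorem \ref{Pairs}}}

The condition is necessary because the boundary of the spectrum of $f$ in $\A_E$ lies in $\hat f(\Sigma),$ and $\hat f(\Sigma)\subset\sigma(f(S)).$ From now on assume $\partial L'\subset L.$ Then $L'\setminus L$ is a union of bounded components of $\C\setminus L.$ We begin with a single point of $L',$ using a standard dual extremal problem.

\begin{lemma}\label{Piece}
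Let $X$ be compact with $Q(X)\ne\emptyset,$ and let $w\in L'.$ There are a probability measure $\omega$ on $X$ and $f\in R^\infty(X,\omega)$ such that $R^\infty(X,\omega)$ is pure, $f\in L$ at $\omega$-a.a. points, and the spectrum of $f$ in $R^\infty(X,\omega)$ contains $w$ and lies in $L'.$ If $w\in L,$ we can take $f=w.$
\end{lemma}

\begin{proof}
The Gleason part of a non-peak point $a$ contains a point $b\ne a$ \cite[Chapter VI]{gamelin}. This means that the functional $r\mapsto r(b)$ on $\{r\in R(X):r(a)=0\}$ has norm $t\in(0,1).$ Extend it to a measure $\nu$ of norm $t,$ and write $|\nu|=u\nu$ with $|u|=1.$ Choose $r_k\in R(X)$ with $\|r_k\|\le1,$ $r_k(a)=0,$ and $r_k(b)\to t.$ Then
\[
\int|r_k-u|^2\,d|\nu|\le2t-2\RE r_k(b)\to0.
\]
Put $\omega=|\nu|/t.$ We see that $u\in R^\infty(X,\omega),$ and that $\omega(\{b\})=0$ because $t<1.$ For $r\in R(X),$
\[
\int r\,d\omega=\frac1t\lim_k\int rr_k\,d\nu=r(b).
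\]
So $(z-b)\omega$ annihilates $\Rat(X),$ which shows that $R^\infty(X,\omega)$ is pure. Integration against $\omega$ is a character of this algebra, and its value at $u$ is $t.$ Hence $v=(u-t)/(1-tu)$ is unimodular and $\int v^nd\omega=0$ for $n\ge1.$ The distribution of $v$ is therefore normalized arc length on $\partial\D.$

If $w\in L,$ take $f=w.$ Otherwise let $\Omega\subset L'$ be the component of $\C\setminus L$ containing $w,$ and let $\pi:\D\to\Omega$ be a universal covering map with $\pi(0)=w.$ Radial limits of $\pi$ exist almost everywhere, and they lie in $\partial\Omega\subset L$ because $\pi$ is a covering. So $f=\lim_{s\uparrow1}\pi(sv)$ belongs to $R^\infty(X,\omega),$ takes values in $L,$ and has $\int f\,d\omega=w.$ For $\zeta\notin L',$ the functions $(\pi(sv)-\zeta)^{-1}$ converge boundedly to an inverse of $f-\zeta$ in the algebra.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Pairs}]
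As $\Int K=\emptyset,$ the peak points for $R(K)$ are dense in $K,$ and $\Rat(K)$ is dense in $R(X)$ for every compact $X\subset K.$ As $K$ is admissible, it has no isolated points. Let $\{V_n\}$ be a base for the topology of $K.$ Let $\{w_n\}$ be a dense sequence in $L'$ whose terms in $L$ are dense in $L.$

Suppose that $\omega_1,\dots,\omega_{n-1}$ have been chosen and that $Z_{n-1}=\bigcup_{j<n}\spt\omega_j\ne K.$ Pick a peak point $p_n\in K\setminus Z_{n-1},$ taking it in $V_n$ if $V_n\not\subset Z_{n-1}.$ Let $h_n\in R(K)$ peak at $p_n.$ For small $\alpha>0,$ the function $k_n=(1-h_n)^\alpha\in R(K)$ satisfies
\[
k_n(p_n)=0,\qquad\|k_n\|\le1+10^{-n},\qquad|k_n-1|\le10^{-n}\text{ on }Z_{n-1}.
\]
Take $X_n=K\cap\overline{\D(p_n,\delta_n)}$ so small that $|k_n|\le10^{-n}$ on $X_n,$ $X_n\cap Z_{n-1}=\emptyset,$ $X_n\cup Z_{n-1}\ne K,$ and $X_n\subset V_n$ if $p_n\in V_n.$ Since $Q(K)$ is dense in $K,$ $Q(X_n)\ne\emptyset.$ Apply Lemma \ref{Piece} to $X_n$ and $w_n$ to obtain $\omega_n$ and $f_n.$

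Let $\mu=\sum2^{-n}\omega_n.$ By construction $\spt\mu=K.$ Fix $n.$ The products $k_{n+1}\cdots k_m$ are bounded by $e^{1/9}<9/8,$ and any weak-star cluster point $P\in R^\infty(K,\mu)$ of them satisfies $\|P-\chi_{Z_n}\|_{L^\infty(\mu)}\le1/8.$ Compose $P$ with polynomials that tend uniformly to $0$ on $\overline{\D(0,1/8)}$ and to $1$ on $\overline{\D(1,1/8)}.$ This gives $\chi_{Z_n}\in R^\infty(K,\mu).$ Consequently
\[
R^\infty(K,\mu)=\bigoplus_nR^\infty(X_n,\omega_n),
\]
and this algebra is pure. The function $f=\bigoplus f_n$ has essential range $L$ with respect to $\mu.$ Its spectrum in the algebra contains every $w_n.$ For $\zeta\notin L'$ the inverses $(f_n-\zeta)^{-1}$ are bounded by $\dist(\zeta,L)^{-1},$ so that spectrum is $L'.$

Let $S$ be multiplication by $z$ on $L^2(\mu).$ It is normal, it is cyclic by Bram's theorem \cite{bram}, and it is of type $(K,E)$ with $E=E(K,\mu).$ We have $\sigma(f(S))=L$ and, by Theorem \ref{Inv}, $f(\sigma(S))=\overline{f(E)}=L'.$ Finally $L_f\subset L,$ so the last assertion follows from Theorem \ref{Range}.
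\end{proof}

\end{document}
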